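\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]

\title{Fans and the Symmetries of\\ Colorful Associahedra and Cyclohedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The colorful associahedron and the colorful cyclohedron are abstract polytopes whose vertices are polygon triangulations with colored diagonals. Araujo-Pardo, Hubard, Oliveros and Schulte proved that their automorphism groups are $S_n\times D_{n+3}$ and $S_n\times D_{n+2}$, respectively, for $n\geq 2$. We derive both results from one observation: the sizes of the $2$-faces at a vertex and at its neighbors reveal whether that vertex is a fan with its colors in order. The argument needs no information about facets and no induction on the rank.
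\end{abstract}

\section{Introduction}

A flip in a triangulated convex polygon exchanges one diagonal for another. If the diagonals have distinct colors, and the new diagonal inherits the color of the old one, then the flips form a properly edge colored graph. Such a graph determines an abstract polytope, its colorful polytope~\cite{colpoly}. This paper gives a short computation of the automorphism groups of the polytopes that arise in this way from all triangulations of a polygon, and from the centrally symmetric ones.

Without colors, the first of these polytopes is the associahedron of Tamari~\cite{tamari} and Stasheff~\cite{stash}. For its convex realizations and its dihedral symmetry group see Lee~\cite{lee} and Ceballos, Santos \& Ziegler~\cite{csz}. The second is the cyclohedron of Bott \& Taubes~\cite{bott} and Simion~\cite{simion}. The colorful versions $\mathcal{A}^c_n$ and $\mathcal{Z}^c_n$ are due to Araujo-Pardo, Hubard, Oliveros \& Schulte~\cite{ahos}, who showed that they cover the classical polytopes and that
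\[
\Gamma(\mathcal{A}^c_n)\cong S_n\times D_{n+3},\qquad
\Gamma(\mathcal{Z}^c_n)\cong S_n\times D_{n+2}\qquad (n\geq 2).
\]
Their proof for $\mathcal{A}^c_n$ isolates a family of $n(n+3)$ facets, counts the members that meet two given ones, extracts blocks of imprimitivity, and ends with an induction on the rank. For $\mathcal{Z}^c_n$ it requires a further analysis of the facets.

We follow a single vertex instead. After a recoloring, an automorphism commutes with all flips, so it is determined by the image of one triangulation. We take this triangulation to be a fan with its colors in order. Its image must be another such fan (Lemma~\ref{fan}), and any two such fans differ by a symmetry of the polygon. The same lemma serves for both polytopes. We also reprove their existence and the covering theorems, so no result of~\cite{ahos} is assumed.

Several ingredients have been used before. The reduction to a fan and the pentagon swap in Lemma~\ref{conn} are those of Bose, Lubiw, Pathak \& Verdonschot~\cite{blpv}. Squares and pentagons are a standard tool for the rigidity of flip graphs; see Aramayona, Koberda \& Parlier~\cite{akp}. The closest relatives of our argument concern cluster algebras. King \& Pressland~\cite{kp} study graphs of labelled seeds, and in finite mutation type they recover the quiver of a seed, up to reversal, from its stabilizer in the mutation group. Chang \& Zhu~\cite{cz} determine the automorphisms of uncolored exchange graphs from short cycles, by a reduction to rank three. Lemma~\ref{fan} is an elementary recognition statement of this kind, made for the fan alone.

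Section~\ref{basic} fixes the terminology for colorful polytopes. Sections~\ref{assoc} and~\ref{cover} construct $\mathcal{A}^c_n$ and its covering of the associahedron, and Section~\ref{aut} finds its group. The cyclohedron is treated in Section~\ref{cyc}.

\section{Basic notions}
\label{basic}

For abstract polytopes we refer to~\cite{mcms}. We write $\Gamma(\mathcal{P})$ for the group of order automorphisms of a polytope $\mathcal{P}$, and $D_m$ for the dihedral group of order $2m$. The face of rank $-1$ plays no role and is suppressed.

Let $\mathcal{G}$ be a finite connected simple graph whose edges are colored by an $r$-set $R$, with exactly one edge of each color at each vertex. Write $v^a$ for the neighbor of $v$ along the edge of color $a$. For $C\subseteq R$, the {\em face\/} $(C,v)$, of rank $|C|$, consists of the set $C$ together with the component of $v$ in the subgraph formed by the colors in $C$. The faces are ordered by inclusion in both entries, and the resulting poset is denoted by $\mathcal{P}_{\mathcal{G}}$. (In our examples $v^a$ lies in $(C,v)$ only when $a\in C$, so the order is also inclusion of vertex sets.) The component in a $2$-face $(\{a,b\},v)$ is a cycle, the {\em $(a,b)$-cycle through $v$}.

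We quote one general fact, from \cite[Section~3]{colpoly}.

\begin{theorem}
\label{colpo}
The poset $\mathcal{P}_{\mathcal{G}}$ is a simple abstract $r$-polytope with $1$-skeleton $\mathcal{G}$.
\end{theorem}

A permutation $\gamma$ of the vertices is {\em color respecting\/} if some permutation $\sigma$ of $R$ satisfies $\gamma(v^a)=\gamma(v)^{\sigma(a)}$ for all $v$ and $a$. It is {\em color preserving\/} if $\sigma$ is the identity. The next lemma is from \cite[Section~4]{colpoly}; we include a proof.

\begin{lemma}
\label{respect}
The automorphisms of $\mathcal{P}_{\mathcal{G}}$ are the maps $(C,v)\mapsto(\sigma(C),\gamma(v))$ with $\gamma$ color respecting and $\sigma$ its color permutation.
\end{lemma}

\begin{proof}
These maps are clearly automorphisms. Conversely, let $\gamma\in\Gamma(\mathcal{P}_{\mathcal{G}})$. The faces containing a vertex $v$ form the lattice of subsets of $R$, so $\gamma(C,v)=(\sigma_v(C),\gamma(v))$ for some permutation $\sigma_v$ of $R$. If $w=v^a$, then $(C,v)=(C,w)$ whenever $a\in C$. Taking $C=\{a\}$ and then $C=\{a,b\}$ gives $\sigma_v=\sigma_w$. Since $\mathcal{G}$ is connected, all $\sigma_v$ equal one permutation $\sigma$. The image of the edge $(\{a\},v)$ shows that $\gamma(v^a)=\gamma(v)^{\sigma(a)}$.
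\end{proof}

\section{The colorful associahedron $\mathcal{A}^c_n$}
\label{assoc}

Let $N$ be a convex $(n+3)$-gon, $n\geq 0$. The {\em edges\/} of a triangulation of $N$ are its $n$ diagonals and the sides of $N$. In a {\em colored triangulation\/} $t$, the diagonals are labeled bijectively by the colors $1,\ldots,n$. Forgetting the colors gives the {\em support\/} of $t$. The two triangles on the diagonal of color $a$ form a quadrilateral. {\em Flipping\/} $a$ replaces this diagonal by the other diagonal of the quadrilateral, again with color $a$, and we call the result $t^a$. The {\em exchange graph\/} $\mathcal{G}^c_n$ has the colored triangulations as vertices, with an edge of color $a$ between $t$ and $t^a$.

Two distinct edges of a triangulation are {\em linked\/} if they are sides of a common triangle. Two colors are linked if they appear on linked edges.

\begin{lemma}
\label{cycles}
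The $(a,b)$-cycle through $t$ has length $10$ if $a$ and $b$ are linked in $t$, and length $4$ otherwise. In the first case it contains the colored triangulation obtained from $t$ by interchanging $a$ and $b$.
\end{lemma}

\begin{proof}
If the colors are not linked, the two flips take place in quadrilaterals with disjoint interiors and generate a $4$-cycle. If they are linked, deleting the two diagonals leaves a pentagon. Number its vertices $1,\ldots,5$ cyclically so that $a$ is on $13$ and $b$ is on $14$. Alternate flips move this pair of diagonals through
\[
(13,14),\ (24,14),\ (24,25),\ (35,25),\ (35,13),\ (14,13).
\]
The support first recurs after five flips, with the colors interchanged, so the cycle closes after ten.
\end{proof}

The {\em fan\/} at a vertex $p$ of $N$ is the triangulation all of whose diagonals end at $p$.

\begin{lemma}
\label{conn}
The graph $\mathcal{G}^c_n$ is connected.
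\end{lemma}

\begin{proof}
Fix a vertex $p$ of $N$. Unless the support of $t$ is the fan at $p$, some triangle at $p$ has a diagonal opposite to $p$, and flipping it increases the number of diagonals at $p$. Hence $t$ is joined to a coloring of this fan. Consecutive diagonals of the fan are linked, so Lemma~\ref{cycles} lets us interchange their colors. Such interchanges produce all colorings of the fan.
\end{proof}

Theorem~\ref{colpo} now applies.

\begin{theorem}
The poset $\mathcal{A}^c_n:=\mathcal{P}_{\mathcal{G}^c_n}$, the {\em colorful associahedron}, is a simple abstract $n$-polytope with $1$-skeleton $\mathcal{G}^c_n$.
\end{theorem}

\section{The covering of $\mathcal{A}_n$ by $\mathcal{A}^c_n$}
\label{cover}

The faces of the ordinary associahedron $\mathcal{A}_n$ are the sets of pairwise noncrossing diagonals of $N$, ordered by reverse inclusion. The group $S_n$ acts on $\mathcal{A}^c_n$ by recoloring, since $\sigma(t^a)=\sigma(t)^{\sigma(a)}$. The quotient $\mathcal{A}^c_n/S_n$ consists of the orbits of faces, with one orbit below another when this holds for some representatives.

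\begin{theorem}
\label{quot}
The quotient $\mathcal{A}^c_n/S_n$ is isomorphic to $\mathcal{A}_n$.
\end{theorem}

\begin{proof}
Send a face $(C,t)$ to the set of diagonals of $t$ whose colors lie outside $C$, and forget their colors. This map is well defined, order preserving and constant on orbits. Every pair $X\supseteq X'$ of noncrossing sets is the image of a pair $(C,t)\leq(C',t)$: extend $X$ to a colored triangulation $t$.

It remains to check that faces $(C,t)$ and $(C',t')$ with the same image $X$ lie in one orbit. Apply Lemma~\ref{conn} to each cell into which $X$ cuts $N$. This gives flips with colors in $C$ that carry the support of $t$ to that of $t'$, so we may assume that the supports agree. Then $t'=\sigma(t)$ for some $\sigma\in S_n$. The sets $C$ and $C'$ color the same diagonals, namely those outside $X$, so $C'=\sigma(C)$.
\end{proof}

\section{The automorphism group of $\mathcal{A}^c_n$}
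\label{aut}

The following lemma recognizes fans by means of linking. We allow sides of the polygon in it for the sake of Section~\ref{cyc}.

\begin{lemma}
\label{fan}
Let $d_1,\ldots,d_r$, with $r\geq 2$, be distinct edges of a triangulation of a convex polygon, where $d_2,\ldots,d_{r-1}$ are diagonals. They are consecutive edges around one vertex, in this order, if and only if
\begin{itemize}
\item[(a)] $d_i$ and $d_{i+1}$ are linked, for $1\leq i<r$; and
\item[(b)] $d_{i-1}$ and $d_{i+1}$ are linked after $d_i$ is flipped, for $1<i<r$.
\end{itemize}
\end{lemma}

\begin{proof}
Two edges are linked exactly when they are consecutive around a common endpoint. We may therefore assume (a), and must show that (b) holds exactly when all the $d_i$ have a common endpoint.

Let $1<i<r$. By (a), both $d_{i-1}$ and $d_{i+1}$ are sides of the quadrilateral $Q$ in which $d_i$ is flipped. A triangle containing two sides of $Q$ lies in $Q$, and each of the two triangles created by the flip contains the two sides of $Q$ at one endpoint of $d_i$. So (b) holds for $i$ exactly when $d_{i-1},d_i,d_{i+1}$ have a common endpoint. Successive triples share two edges, and two edges have at most one common endpoint. Hence this endpoint is the same for all $i$.
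\end{proof}

Label the vertices of $N$ as $p_0,p_1,\ldots,p_{n+2}$ in cyclic order, with any starting point and either direction. Giving the diagonal $p_0p_{i+1}$ the color $i$, for $1\leq i\leq n$, produces an {\em ordered fan}. By Lemma~\ref{fan} with $r=n\geq2$, a colored triangulation $t$ is an ordered fan if and only if
\begin{equation}
\label{test}
\begin{array}{ll}
i \text{ and } i+1 \text{ are linked in } t & (1\leq i<r),\\[2pt]
i-1 \text{ and } i+1 \text{ are linked in } t^i & (1<i<r).
\end{array}
\end{equation}

The symmetry group $D_{n+3}$ of the boundary cycle of $N$ acts on $\mathcal{G}^c_n$ by color preserving automorphisms, and this action commutes with that of $S_n$. It is transitive on the labelings above, and hence on the ordered fans.

\begin{theorem}
\label{main}
If $n\geq 2$, then $\Gamma(\mathcal{A}^c_n)\cong S_n\times D_{n+3}$.
\end{theorem}

\begin{proof}
Let $\gamma\in\Gamma(\mathcal{A}^c_n)$. By Lemma~\ref{respect}, after composing $\gamma$ with an element of $S_n$ we may assume that $\gamma(t^a)=\gamma(t)^a$ for all $t$ and $a$. Then $\gamma$ maps $(a,b)$-cycles to $(a,b)$-cycles. By Lemma~\ref{cycles}, the same colors are linked in $t$ and in $\gamma(t)$, for every $t$. Thus $\gamma$ preserves condition~(\ref{test}).

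Fix an ordered fan $t_0$. Then $\gamma(t_0)$ is an ordered fan, so $\gamma(t_0)=\delta(t_0)$ for some $\delta\in D_{n+3}$. Both $\gamma$ and $\delta$ commute with all flips, and $\mathcal{G}^c_n$ is connected. Hence $\gamma=\delta$.

We have shown that $S_n\times D_{n+3}$ maps onto $\Gamma(\mathcal{A}^c_n)$. If $(\sigma,\delta)$ acts trivially, then its color permutation $\sigma$ is trivial, and $\delta$ fixes $t_0$. So $\delta$ fixes the diagonals $p_0p_2$ and $p_0p_3$, hence the adjacent vertices $p_2$ and $p_3$, and is the identity.
\end{proof}

The hypothesis $n\geq 2$ is necessary, since $\mathcal{A}^c_0$ is a point and $\mathcal{A}^c_1$ is a segment.

\section{The colorful cyclohedron $\mathcal{Z}^c_n$}
\label{cyc}

Let $K$ be a centrally symmetric convex $(2n+4)$-gon, $n\geq0$, and let $\iota$ be its half-turn. A triangulation invariant under $\iota$ has one {\em central\/} diagonal and $n$ pairs of opposite diagonals. We color the pairs bijectively by $1,\ldots,n$. The central diagonal, which is called uncolored in~\cite{ahos}, always receives the color $n+1$. Flipping a color means flipping every diagonal of that color, and these flips define the exchange graph $\mathcal{H}^c_n$.

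The central diagonal cuts $K$ into two $(n+3)$-gons, the {\em halves}. Either half determines the whole colored triangulation, as well as which colors are linked. The vertices of $\mathcal{H}^c_n$ with a given central diagonal therefore span a copy of $\mathcal{G}^c_n$.

For a cyclic labeling $p_0,\ldots,p_{2n+3}$ of the vertices of $K$, the {\em ordered fan\/} has the color $i$ on $p_0p_{i+1}$ and on its image under $\iota$, for $1\leq i\leq n+1$.

\begin{lemma}
\label{connz}
The graph $\mathcal{H}^c_n$ is connected.
\end{lemma}

\begin{proof}
Each copy of $\mathcal{G}^c_n$ is connected. In an ordered fan, flipping $n+1$ replaces $p_0p_{n+2}$ by the neighboring central diagonal $p_{2n+3}p_{n+1}$. Going around $K$ in this way joins all the copies.
\end{proof}

\begin{lemma}
\label{cyclesz}
Let $a<b$. The $(a,b)$-cycle through a vertex $t$ of $\mathcal{H}^c_n$ has length $4$ if $a$ and $b$ are not linked in $t$. If they are linked, it has length $10$ for $b\leq n$, and length $6$ for $b=n+1$.
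\end{lemma}

\begin{proof}
For $b\leq n$, apply Lemma~\ref{cycles} to a half. Let $b=n+1$. If the colors are not linked, the flips take place in three quadrilaterals with disjoint interiors and generate a $4$-cycle. Otherwise, deleting the three diagonals leaves a centrally symmetric hexagon. The cycle is then a copy of the connected graph $\mathcal{H}^c_1$, which has two vertices for each of the three central diagonals.
\end{proof}

The faces of the ordinary cyclohedron $\mathcal{Z}_n$ are the $\iota$-invariant sets of pairwise noncrossing diagonals of $K$, ordered by reverse inclusion. The group $S_n$ acts on $\mathcal{H}^c_n$ by permuting the colors $1,\ldots,n$.

\begin{theorem}
The poset $\mathcal{Z}^c_n:=\mathcal{P}_{\mathcal{H}^c_n}$, the {\em colorful cyclohedron}, is a simple abstract $(n+1)$-polytope with $1$-skeleton $\mathcal{H}^c_n$, and $\mathcal{Z}^c_n/S_n\cong\mathcal{Z}_n$.
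\end{theorem}

\begin{proof}
The first claim follows from Lemma~\ref{connz} and Theorem~\ref{colpo}. For the second, repeat the proof of Theorem~\ref{quot} with $\iota$-invariant sets $X$. The cells of $X$ now come in opposite pairs, apart from at most one centrally symmetric cell. Use Lemma~\ref{conn} symmetrically on each pair, and Lemma~\ref{connz} on the remaining cell. Two vertices with the same support have the color $n+1$ on the same diagonal, so they again differ by an element of $S_n$.
\end{proof}

\begin{theorem}
If $n\geq 2$, then $\Gamma(\mathcal{Z}^c_n)\cong S_n\times D_{n+2}$. Moreover, $\Gamma(\mathcal{Z}^c_1)\cong D_6$.
\end{theorem}

\begin{proof}
By Lemma~\ref{cyclesz}, $\mathcal{Z}^c_1$ is a hexagon. Let $n\geq2$. The group $D_{2n+4}$ of $K$ acts by color preserving automorphisms, commutes with $S_n$, and is transitive on the ordered fans. Apply Lemma~\ref{fan} to a half, taking $d_i$ to be its edge of color $i$, so that $d_{n+1}$ is a side of the half. It shows that the ordered fans are characterized by~(\ref{test}) with $r=n+1$.

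Let $\gamma\in\Gamma(\mathcal{Z}^c_n)$, and fix an ordered fan $t_0$. In $t_0$, each color $a\leq n$ is linked to another color $b\leq n$. By Lemma~\ref{cyclesz}, $n+1$ is thus the only color that occurs on no two-colored cycle of length $10$, and so the color permutation of $\gamma$ fixes it. After composing with an element of $S_n$, we may assume that $\gamma$ is color preserving. Then $\gamma$ preserves linking, again by Lemma~\ref{cyclesz}, and hence condition~(\ref{test}). Therefore $\gamma(t_0)=\delta(t_0)$ for some $\delta\in D_{2n+4}$, and $\gamma=\delta$ by connectedness.

So $S_n\times D_{2n+4}$ maps onto $\Gamma(\mathcal{Z}^c_n)$, and $\iota$ acts trivially. If $(\sigma,\delta)$ acts trivially, then $\sigma$ is trivial and $\delta$ fixes $t_0$, including its central diagonal. Replacing $\delta$ by $\iota\delta$ if necessary, we may assume that it fixes $p_0$. It then fixes $p_0p_2$ and $p_0p_3$, the only diagonals of colors $1$ and $2$ at $p_0$, and is the identity. The kernel is thus $\langle\iota\rangle$, and $D_{2n+4}/\langle\iota\rangle\cong D_{n+2}$.
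\end{proof}

\begin{thebibliography}{99}

\bibitem{akp} J.~Aramayona, T.~Koberda and H.~Parlier, {\em Injective maps between flip graphs\/}, arXiv:1409.7046.

\bibitem{colpoly} G.~Araujo-Pardo, I.~Hubard, D.~Oliveros and E.~Schulte, {\em Colorful polytopes and graphs\/}, Israel J. Math. {\bf 195} (2013), 647--675.

\bibitem{ahos} G.~Araujo-Pardo, I.~Hubard, D.~Oliveros and E.~Schulte, {\em Colorful associahedra and cyclohedra\/}, J. Combin. Theory Ser. A {\bf 129} (2015), 122--141.

\bibitem{blpv} P.~Bose, A.~Lubiw, V.~Pathak and S.~Verdonschot, {\em Flipping edge-labelled triangulations\/}, arXiv:1310.1166.

\bibitem{bott} R.~Bott and C.~Taubes, {\em On the self-linking of knots\/}, J. Math. Phys. {\bf 35} (1994), 5247--5287.

\bibitem{csz} C.~Ceballos, F.~Santos and G.M.~Ziegler, {\em Many non-equivalent realizations of the associahedron\/}, Combinatorica {\bf 35} (2015), 513--551.

\bibitem{cz} W.~Chang and B.~Zhu, {\em Cluster automorphism groups and automorphism groups of exchange graphs\/}, arXiv:1506.02029.

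\bibitem{kp} A.~King and M.~Pressland, {\em Labelled seeds and the mutation group\/}, arXiv:1309.6579.

\bibitem{lee} C.W.~Lee, {\em The associahedron and triangulations of the $n$-gon\/}, European J. Combin. {\bf 10} (1989), 551--560.

\bibitem{mcms} P.~McMullen and E.~Schulte, {\em Abstract Regular Polytopes\/}, Cambridge University Press, 2002.

\bibitem{simion} R.~Simion, {\em A type-B associahedron\/}, Adv. Appl. Math. {\bf 30} (2003), 2--25.

\bibitem{stash} J.~Stasheff, {\em Homotopy associativity of H-spaces I, II\/}, Trans. Amer. Math. Soc. {\bf 108} (1963), 275--292 and 293--312.

\bibitem{tamari} D.~Tamari, {\em The algebra of bracketings and their enumeration\/}, Nieuw Arch. Wisk. (3) {\bf 10} (1962), 131--146.

\end{thebibliography}
\end{document}
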